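\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\partial}
\newcommand{\Os}{\Omega^*}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Harmonic Maps with Prescribed Residues on a Polar Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Hadamard manifold with curvature bounded above by a negative
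constant, or a symmetric space of non-compact type of any rank. Let $\Sigma$
be a compact set of capacity zero in a bounded domain $\Omega$. We classify
the harmonic maps $\Omega\setminus\Sigma\to M$ whose distance from a point has
a harmonic majorant. Each has a residue, a vector measure on $\Sigma$, and is
determined by its residue and its boundary values. A measure occurs if and
only if it is the residue of some map of subexponential energy. For densities
on a smooth submanifold, this becomes an explicit continuity condition. Both
criteria fail for general Hadamard manifolds, where we show that countably
many ideal points can nevertheless be prescribed. These results extend a
theorem of Weinstein.
\end{abstract}

\maketitle

\section{Introduction}

Stationary axially symmetric black holes are described by harmonic maps which
tend to infinity along the axis. With this application in view,
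G.~Weinstein~\cite{w95} solved the following Dirichlet problem. The target is
a real, complex or quaternionic hyperbolic space, and the singular set
consists of finitely many disjoint closed smooth submanifolds $\Sigma_i$ of
co-dimension at least $2$. One is given geodesics $\gamma_i$, and harmonic
functions $u_i$ which tend to $+\infty$ on $\Sigma_i$ and satisfy
$|\nabla u_i|\geq c/\dist(\cdot,\Sigma_i)$ nearby. Then exactly one harmonic
map with given boundary values stays at bounded distance from
$\gamma_i\circ u_i$ near each $\Sigma_i$.

Weinstein later treated targets of pinched negative curvature~\cite{w96}, and
M.~Khuri, Weinstein and S.~Yamada treated a target of rank two~\cite{kwy}.
The general form of these results is~\cite[Theorem~1]{w20}: if the target has
pinched negative curvature, or is a symmetric space of non-compact type and
rank at most $2$, then a model map whose tension is bounded, and decays at
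infinity, lies at bounded distance from a harmonic map. This presupposes an
approximate solution. It does not say which singularities admit one, nor which
singularities a harmonic map can have. Regularity near the singular set is
studied in~\cite{lt,nguyen,hkwx}. For related existence theorems with
$\operatorname{CAT}(0)$ targets, see~\cite{dm} on punctured Riemann surfaces
and~\cite{rs} on complete manifolds.

Here we allow the ideal point to vary along the singular set, and we determine
exactly when the problem can be solved. Throughout, $\Omega\subset\R^n$,
$n\geq2$, is a bounded domain of class $C^{2,\alpha}$, and $G\mu$ is the Green
potential of a measure $\mu$, so that $-\Delta G\mu=\mu$. The set
$\Sigma\subset\Omega$ is any compact polar set, that is, a compact set of
capacity zero, and $\Os=\Omega\setminus\Sigma$. Measures on $\Sigma$ are
finite. The target $M$ is a Hadamard manifold: complete, simply connected, and
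of sectional curvature $\kappa\leq0$. We fix $o\in M$, and write
$\Exp\colon T_oM\to M$ for the exponential map and $\Log$ for its inverse. A
\emph{solution} is a harmonic map
$\vp\in C^\infty(\Os;M)\cap C^{2,\alpha}(\overline\Omega\setminus\Sigma;M)$,
and $\psi$ always denotes a map in $C^{2,\alpha}(\D\Omega;M)$.

Our first result needs no further hypothesis on $M$.

\begin{thm}\label{thm:sum}
Let $\mu_1,\mu_2,\dots$ be finitely or countably many mutually singular
positive measures on $\Sigma$ with $\sum\mu_i(\Sigma)<\infty$, and let
$u_i=G\mu_i$. Let $\vp_i$ be solutions with $\dist(\vp_i,o)\leq u_i$, for
instance $\vp_i=\gamma_i\circ u_i$ with $\gamma_i$ a unit speed ray from $o$.
Then for every $\psi$ there is a unique solution $\vp$ such that $\vp=\psi$ on
$\D\Omega$ and, for some constants $C_i$,
\begin{equation}\label{asymptotic}
 \dist(\vp,\vp_i)\leq C_i+\sum_{j\neq i}u_j\qquad\text{for every }i.
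\end{equation}
One can take $C_i=\max\dist(\psi,o)$.
\end{thm}

This contains the theorem of~\cite{w95}. Indeed, the maps prescribed there are
at bounded distance from maps $\gamma_i\circ G\mu_i$ with $\gamma_i(0)=o$, and
for finitely many disjoint compact sets $\Sigma_i\supset\supp\mu_i$,
condition~\eqref{asymptotic} says that $\dist(\vp,\vp_i)$ is bounded near
$\Sigma_i$. In Theorem~\ref{thm:sum}, the supports may all coincide.

To describe general singularities we need a weaker notion than bounded
distance. For a measurable scalar or vector function $F$ on $\Omega$, set
\[
 [F]=\inf\bigl\{(-\Delta b)(\Sigma):\ b\text{ is superharmonic in }\Omega,\
 b\geq|F|\text{ a.e.}\bigr\}.
\]
This is a seminorm, possibly infinite, and it is monotone in $|F|$.

\begin{defn}
The function $F$ is \emph{negligible} if $[F]=0$. It has \emph{residue}
$m=\Res F$, a scalar or vector measure on $\Sigma$, if $F-Gm$ is negligible.
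The residue of a map $\vp\colon\Os\to M$ is that of $\Log\vp$. The map is
\emph{moderate} if $[\dist(\vp,o)]<\infty$. It has \emph{subexponential
energy} if it is locally Lipschitz and, for some positive measure $\mu$ on
$\Sigma$,
\[
 \int_{\Os}e^{-\eps G\mu}\,|d\vp|^2<\infty\qquad\text{for every }\eps>0.
\]
\end{defn}

A solution is moderate exactly when $\dist(\vp,o)$ has a harmonic majorant in
$\Os$, see Lemma~\ref{lemma:sub}. In a residue $m=\xi\,|m|$, the measure $|m|$
is the strength of the singularity, and the unit vector $\xi(y)$ is the ideal
point attached to $y\in\Sigma$. The maps of~\cite{w95} have residue
$\sum\dot\gamma_i(0)\mu_i$.

We say that $M$ is \emph{admissible} if either $\kappa\leq-c$ for some $c>0$,
or $M$ is a symmetric space of non-compact type. No lower curvature bound is
assumed in the first case, and the rank is arbitrary in the second. Our main
result is the following.

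\begin{thm}\label{thm:main}
Let $M$ be admissible.
\begin{itemize}
\item[(i)] Every moderate solution has a residue.
\item[(ii)] Two solutions with the same residue satisfy
$\dist(\vp,\vp')\leq\max_{\D\Omega}\dist(\vp,\vp')$.
\item[(iii)] Let $\psi$ and a $T_oM$-valued measure $m$ on $\Sigma$ be given.
There is a solution with boundary values $\psi$ and residue $m$ if and only if
some map of subexponential energy has residue $m$. The solution is unique.
\end{itemize}
\end{thm}

The condition in (iii) involves neither the equation nor second derivatives.
It can be made explicit when $\Sigma$ is a compact smooth submanifold of
co-dimension $k\geq2$, possibly disconnected or with boundary. Let $\sigma$ be
its surface measure, let $r(x)=\dist(x,\Sigma)$, and let $g$ be the
fundamental solution of $-\Delta$ in $\R^k$. Thus
$g(t)=(2\pi)^{-1}\log(1/t)$ if $k=2$, and $g(t)=c_kt^{2-k}$ if $k\geq3$. For
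$t>0$ define a metric on $T_oM$ by
\[
 \delta_t(X,X')=t^{-1}\dist(\Exp tX,\Exp tX').
\]

\begin{thm}\label{thm:smooth}
Let $M$ be admissible, let $\Sigma$ be such a submanifold, and let
$Z\in L^1(\sigma;T_oM)$. There is a solution with boundary values $\psi$ and
residue $Z\sigma$ if and only if there are compact sets $K\subset\Sigma$, with
$\sigma(\Sigma\setminus K)$ arbitrarily small, such that
\begin{equation}\label{C}
 \delta_{g(|y-y'|)}\bigl(Z(y),Z(y')\bigr)\to0
 \quad\text{uniformly as }|y-y'|\to0,\quad y\ne y'\in K.
\end{equation}
In that case, for $\sigma$-a.e.\ $y$,
\begin{equation}\label{track}
 \dist\bigl(\vp(x),\Exp(g(r(x))Z(y))\bigr)=o\bigl(g(r(x))\bigr)
 \quad\text{as $x\to y$ non-tangentially}.
\end{equation}
\end{thm}

For a flat target, \eqref{C} would always hold, by Lusin's theorem. Curvature
turns it into a real restriction, with a sharp threshold.

\begin{cor}\label{cor}
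In Theorem~\ref{thm:smooth}, let $M$ be real hyperbolic space of curvature
$-1$, and let $Z=a\xi$, where $a>0$ is integrable and $\xi$ is a smooth map
into the unit sphere of $T_oM$. If $k=2$, a solution exists if and only if
$a\leq2\pi$ a.e.\ on $\{d\xi\neq0\}$. If $k\geq3$, a solution exists if and
only if $\xi$ is locally constant.
\end{cor}

The constant $2\pi$ corresponds to the critical density $4\pi$ for the scalar
equation $-\Delta u+e^u=\mu$, see~\cite{vazquez,blop}.

One would like to drop the word `admissible'. This is not possible:
Proposition~\ref{prop:example} gives a Hadamard surface for which the
conditions in Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:smooth} are not
sufficient. We do not know whether (i) and (ii) hold for every Hadamard
manifold.

Our point of view, and the word `moderate', come from the theory of semilinear
equations with measure data, see~\cite{bmp,mv}. Negligible functions are a
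variant of the quasi-bounded functions of~\cite{al}. The main geometric input
is that moving a point a distance $T$ towards $o$ contracts angular
displacements exponentially in $T$, a mechanism familiar from the
multiplicative ergodic theorem, compare~\cite{kaimanovich}. By giving up a
small part of the singularity, we turn subexponential energy into finite
renormalized energy. The idea of renormalizing is Weinstein's~\cite{w95}, and
we combine it with the convexity of the energy as used by N.~Korevaar and
R.~Schoen~\cite{ks}. The proof of Theorem~\ref{thm:sum} uses exhaustion and
the maximum principle as in~\cite{w96,w20}, together with the combinations
$u_i-\sum_{j\ne i}u_j$ familiar from segregation problems~\cite{ctv}.

Section~\ref{prelim} collects the geometry and the potential theory.
Theorems~\ref{thm:sum}, \ref{thm:main} and~\ref{thm:smooth} are proved in
Sections~\ref{hadamard}, \ref{admissible} and~\ref{smooth}.
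Section~\ref{example} contains the counterexample. The polar coordinates used
in the proofs are computed in an appendix.

\section{Preliminaries}\label{prelim}

The distance is convex on $M\times M$. Hence $\delta_t$ is non-decreasing in
$t$, we have $\delta_t(X,X')\geq|X-X'|$, and $\Log$ is $1$-Lipschitz. We use
the following standard facts, in which $D\subset\R^n$ is a bounded open set of
class $C^{2,\alpha}$ and $E(\vp)=\int_D|d\vp|^2$.

\begin{itemize}
\item[(H1)] A continuous map $\D D\to M$ has a unique continuous extension
which is harmonic in $D$. It is $C^{2,\alpha}$ up to each boundary component
on which the data are $C^{2,\alpha}$. The trace of a bounded $H^1$ map is also
the trace of a bounded minimizer of $E$, which is smooth and harmonic in $D$.
See~\cite{hamilton,hkw,su}.
\item[(H2)] A convex function of a harmonic map is subharmonic, and so is the
distance between two harmonic maps~\cite{sy}.
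\item[(H3)] A harmonic map on $B_t(x)$ satisfies
$t\,|d\vp(x)|\leq C_n\sup_{B_t(x)}\dist(\vp,o)$, see~\cite{cheng}. Hence a
locally bounded sequence of harmonic maps has a subsequence converging locally
uniformly to a harmonic map.
\end{itemize}

By (H1), applied in a collar of $\D\Omega$, a harmonic map on $\Os$ which
takes the values $\psi$ continuously is a solution. We fix an exhaustion $D_l$
of $\Os$, obtained by removing from $\Omega$ smooth closed neighborhoods which
shrink to $\Sigma$.

The first lemma is a form of the convexity inequality of~\cite{ks}.

\begin{lemma}\label{lemma:convex}
Let $\vp,\vp_1\colon D\to M$ be bounded $H^1$ maps, $f=\dist(\vp,\vp_1)$, and
$\zeta=\eta f$ with $\eta\in H^1(D)$, $0\leq\eta\leq1/2$. Let $\tilde\vp$ and
$\tilde\vp_1$ be obtained by moving $\vp$ and $\vp_1$ a distance $\zeta$
towards each other. Then
\[
 E(\tilde\vp)+E(\tilde\vp_1)\leq E(\vp)+E(\vp_1)
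 -2\int_D\nabla\zeta\cdot\nabla(f-\zeta).
\]
\end{lemma}

\begin{proof}
The new maps are in $H^1$ by the chain rule, and we compare the integrands
where $\zeta>0$. Split each partial derivative into its components normal and
tangent to the geodesic from $\vp_1$ to $\vp$. The four normal components are
the values of a Jacobi field $J$ at the parameters $0,\eta,1-\eta,1$. Since
$|J|^2$ is convex, $|J(\eta)|^2+|J(1-\eta)|^2\leq|J(0)|^2+|J(1)|^2$. The
tangential components of $d\vp_1$ and $d\vp$ have the form $a$ and
$a+\nabla f$. They are replaced by $a+\nabla\zeta$ and
$a+\nabla f-\nabla\zeta$, which changes the sum of the squares by
$-2\nabla\zeta\cdot\nabla(f-\zeta)$.
\end{proof}

Let $\cP=SL(N+1,\R)/SO(N+1)$, with the metric given in the appendix. The next
lemma is proved there. When $\kappa\leq-1$, it describes ordinary polar
coordinates, with $N=1$.

\begin{lemma}\label{lemma:polar}
Suppose that $\kappa\leq-1$ or $M=\cP$. There are an inner product norm
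$\|\cdot\|$ on some $\R^N$ and a decomposition
\[
 X=\sum_{j=1}^N\rho_j(X)\,\Theta_j(X),\qquad X\in T_oM,
\]
where $\rho_j\geq0$ is Lipschitz and positively homogeneous of degree $1$, and
$\Theta_j$ is smooth, bounded and homogeneous of degree $0$ on
$\{\rho_j>0\}$. Regard these as functions on $M$ by means of $\Log$, and put
$\rho=(\rho_1,\dots,\rho_N)$. For $s\in[0,\infty)^N$ with $s_j=0$ whenever
$\rho_j(p)=0$, put $R(p,s)=\Exp\sum s_j\Theta_j(p)$. Then:
\begin{itemize}
\item[(a)] $\|\rho(p)-\rho(p')\|\leq\dist(p,p')$, and each $\rho_j$ is a
difference of non-negative convex Lipschitz functions on $M$.
\item[(b)] $\rho(R(p,s))=s$ and $\dist(R(p,s),R(p,s'))=\|s-s'\|$. The ranges
of $\D_pR$ and $\D_sR$ are orthogonal.
\item[(c)] If $T>0$ and $s_j\leq(\rho_j(p)-T)_+$ for all $j$, then
$\D_pR(p,s)$ has operator norm at most $e^{-T/2}$.
\end{itemize}
\end{lemma}

Note that $R(p,0)=o$ and $R(p,\rho(p))=p$. We write $e_j$ for the standard
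basis of $\R^N$.

We turn to potential theory, for which we refer to~\cite{ag}. A polar set has
Lebesgue measure zero, and a non-negative superharmonic function extends
superharmonically across a closed polar set. We need the following classical
consequence:
\begin{equation}\label{sign}
 \text{if $F\geq0$ and $\Delta F$ is a Radon measure in $\Omega$, then
 $-\Delta F\geq0$ on $\Sigma$.}
\end{equation}
Indeed, take a neighborhood $U\subset\subset\Omega$ of $\Sigma$, and add to
$F$ the potential of $(\Delta F)^+|_{U\setminus\Sigma}$. The sum is
non-negative and superharmonic in $U\setminus\Sigma$, hence superharmonic in
$U$.

\begin{lemma}\label{lemma:res}
\begin{itemize}
\item[(a)] Bounded functions, functions in $H^1_0(\Omega)$, and potentials of
finite measures on $\Os$ are negligible.
\item[(b)] $[Gm]=|m|(\Sigma)$ for every measure $m$ on $\Sigma$. Hence
residues are unique, $[F]=|\Res F|(\Sigma)$, and the functions which have a
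residue form a vector space closed with respect to $[\,\cdot\,]$.
\item[(c)] Let $\Phi$ be Lipschitz and positively homogeneous of degree $1$.
If $F$ has residue $Z\mu$, with $\mu\geq0$, then $\Phi(F)$ has residue
$\Phi(Z)\mu$. In particular, $F\geq0$ implies $\Res F\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only $z\in H^1_0$ needs comment. The function $b\in H^1_0$ of least energy
with $b\geq|z|$ is superharmonic. Its Laplacian lies in $H^{-1}$, and so does
not charge $\Sigma$.

(b) We have $|Gm|\leq G|m|$. Conversely, if $|Gm|\leq b$, then \eqref{sign}
gives $\langle m,e\rangle\leq-\Delta b$ on $\Sigma$ for every unit vector $e$.
Therefore $|m|(\Sigma)\leq(-\Delta b)(\Sigma)$.

(c) We may take $F=G(Z\mu)$. By (b) and density in $L^1(\mu)$, we may assume
that $Z$ is a finite sum $\sum Z_i1_{K_i}$ with disjoint compact sets $K_i$.
Near $K_i$ we then have $F=Z_i\,G(\mu|_{K_i})+O(1)$. It follows that
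$\Phi(F)-G(\Phi(Z)\mu)$ is bounded.
\end{proof}

Let $\cS$ be the cone of functions $w\geq0$ which are subharmonic in $\Os$,
locally Lipschitz on $\overline\Omega\setminus\Sigma$, and satisfy
$[w]<\infty$. Let $\cD=\cS-\cS$. Since $(w_1-w_2)_+=\max(w_1,w_2)-w_2$, the
space $\cD$ is closed under positive parts and absolute values. We write
$\Delta^*w$ for the distributional Laplacian in $\Os$.

\begin{lemma}\label{lemma:sub}
If $w\in\cS$, then $\Delta^*w$ is a finite measure, $w$ has a residue
$\mu\geq0$, and
\[
 w\leq\max_{\D\Omega}w+G\mu.
\]
\end{lemma}

\begin{proof}
If $b\geq w$ is superharmonic, then $b-w$ extends superharmonically to
$\Omega$. Hence $\Delta w$ is a Radon measure in $\Omega$, and by~\eqref{sign}
it equals $\Delta^*w-\mu$ with $\mu\geq0$ carried by $\Sigma$. The mass of
$\Delta^*w$ is also finite near $\D\Omega$, because $\nabla w$ is bounded
there. Let $h$ be harmonic in $\Omega$ with $h=w$ on $\D\Omega$. Then
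$h+G\mu-w$ is superharmonic in $\Omega$ and vanishes on $\D\Omega$, so it
equals $G(\Delta^*w)$, which is non-negative and negligible.
\end{proof}

\begin{lemma}\label{lemma:energy}
Let $u=A+G\mu$, with $A\geq1$ constant and $\mu\geq0$ carried by $\Sigma$. If
$\vp$ is a solution with $\dist(\vp,o)\leq u$, then
\[
 \int_{\Os}u^{-3}\bigl(|d\vp|^2+|\nabla u|^2\bigr)<\infty.
\]
In particular, every moderate solution has subexponential energy.
\end{lemma}

\begin{proof}
The function $w=(1+\dist(\vp,o)^2)^{1/2}$ belongs to $\cS$, and Hessian
comparison with Euclidean space gives $\Delta^*w\geq w^{-3}|d\vp|^2$. By
Lemma~\ref{lemma:sub}, this is integrable. The same argument applies to the
harmonic map $u\colon\Os\to\R$. For a moderate solution, a suitable $u$ is
provided by Lemma~\ref{lemma:sub}.
\end{proof}

The last lemma produces residues from first derivative bounds. Supports are
taken in $\Os$.

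\begin{lemma}\label{lemma:product}
Let $w\in\cD$, and let $\beta$ be bounded and locally Lipschitz in a
neighborhood of $\supp w$. Suppose that $|\nabla w|\,|\nabla\beta|\in L^1$ and
$w\nabla\beta\in L^2$. Then $w\beta$ has a residue and, as distributions in
$\Omega$,
\begin{equation}\label{formula}
 \Res(w\beta)=-\Delta(w\beta)+\beta\,\Delta^*w+\nabla w\cdot\nabla\beta
 +\Div(w\nabla\beta).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\beta$ is scalar. The measure
$\lambda=\beta\Delta^*w+\nabla w\cdot\nabla\beta$ on $\Os$ is finite, and
$\Delta^*(w\beta)=\lambda+\Div(w\nabla\beta)$ in $\Os$. Let
$z\in H^1_0(\Omega)$ solve $\Delta z=\Div(w\nabla\beta)$. Then
$q=w\beta+G\lambda-z$ is harmonic in $\Os$, and differs from $w\beta$ by a
negligible function. In particular $|q|\leq b$ for some superharmonic $b$.
Since $b-q$ extends superharmonically, $m=-\Delta q$ is a measure carried by
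$\Sigma$, and it is given by the right side of~\eqref{formula}. Finally,
$|q-Gm|$ is subharmonic in $\Omega$ and has the superharmonic majorant
$b+G|m|$. It therefore has a harmonic majorant in $\Omega$, and is negligible.
\end{proof}

\section{The Case of an Arbitrary Hadamard Target}\label{hadamard}

This section proves Theorem~\ref{thm:sum} together with the following
complement.

\begin{prop}\label{prop:sum}
If each $\vp_i$ in Theorem~\ref{thm:sum} has a residue $m_i$, then $\vp$ has
residue $\sum m_i$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sum} and Proposition~\ref{prop:sum}]
Put $u=\sum u_i$. The series converges uniformly on compact subsets of
$\overline\Omega\setminus\Sigma$. Let $v_I=\min_{i\leq I}(u-u_i)$. Since the
$\mu_i$ are mutually singular, Lemma~\ref{lemma:res}(c) gives
$\Res v_I=\sum_{i>I}\mu_i$. Hence
\begin{equation}\label{tail}
 \inf_I\,[v_I]=0.
\end{equation}
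If $\vp$ and $\vp'$ both satisfy~\eqref{asymptotic}, then
$\dist(\vp,\vp')-2v_I$ is bounded above for every $I$. Thus $\dist(\vp,\vp')$
is negligible, and Lemma~\ref{lemma:sub} gives uniqueness.

For existence, put $t_i=\bigl(\dist(\vp_i,o)-(u-u_i)\bigr)_+$. If $t_i>0$ then
$u_i>u/2$, so at each point at most one $t_i$ is positive. Where $t_i>0$, let
$\vp_0$ be the point at distance $t_i$ from $o$ on the segment from $o$ to
$\vp_i$. Elsewhere let $\vp_0=o$. This map is continuous, since $\Log\vp_0$ is
a sum of continuous terms of lengths $t_i\leq u_i$. We claim that
\begin{equation}\label{model}
 \dist(\vp_0,\vp_j)\leq u-u_j\qquad\text{for all }j.
\end{equation}
This is clear where all the $t_i$ vanish. Where $t_i>0$, it is an equality for
$j=i$, while for $j\neq i$,
\[
 \dist(\vp_0,\vp_j)\leq t_i+u_j\leq2u_i-u+u_j\leq u-u_j.
\]

Let $\vp^l$ be harmonic in $D_l$, equal to $\psi$ on $\D\Omega$ and to $\vp_0$
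on the rest of $\D D_l$. By~\eqref{model}, (H2) and the maximum principle,
\[
 \dist(\vp^l,\vp_j)\leq\max\dist(\psi,o)+u-u_j\qquad\text{in $D_l$, for all $j$}.
\]
By (H3), a subsequence converges locally uniformly in $\Os$. The convergence
is uniform in a collar of $\D\Omega$, by the maximum principle for
$\dist(\vp^l,\vp^{l'})$. The limit $\vp$ is the required solution.

Finally, suppose that $F_i=\Log\vp_i-Gm_i$ is negligible for each $i$. By
Lemma~\ref{lemma:res}(c), $|m_i|\leq\mu_i$. With $m=\sum m_i$, we obtain
$|\Log\vp-Gm|\leq C+|F_i|+2(u-u_i)$ for every $i$. Hence
\[
 |\Log\vp-Gm|\leq C+\sum_{i\leq I}|F_i|+2v_I,
\]
and \eqref{tail} shows that $\vp$ has residue $m$.
\end{proof}

\section{The Case of an Admissible Target}\label{admissible}

We now prove Theorem~\ref{thm:main}, one part at a time.

Multiplying the metric by a constant, or by a different constant on each
factor of a product, changes neither $\Exp$ nor the harmonic maps, and changes
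distances by bounded factors. After such a rescaling, either $\kappa\leq-1$,
or $M$ is a complete totally geodesic submanifold of some $\cP$ containing its
base point, see~\cite[Section~2.6]{eberlein}. In the second case we work in
$\cP$. The residue of a map into $M$ takes values in $T_oM$, by
Lemma~\ref{lemma:res}(c), so the only point to check is that the solution
constructed in Proposition~\ref{prop:exist} takes values in $M$. Thus
Lemma~\ref{lemma:polar} is available throughout.

\begin{prop}\label{prop:residue}
Every moderate solution $\vp$ has a residue.
\end{prop}

\begin{proof}
Take $u$ as in Lemma~\ref{lemma:energy}, and let $\eps>0$. By
Lemma~\ref{lemma:polar}(a), the function $w_j=(\rho_j(\vp)-\eps u-1)_+$
belongs to $\cD$. It satisfies $w_j\leq Cu$ and
$|\nabla w_j|\leq C(|d\vp|+|\nabla u|)$. Put
$\beta_j=\Theta_j(\vp)=\Log R(\vp,e_j)$. On $\supp w_j$,
Lemma~\ref{lemma:polar}(c) with $T=\eps u$ gives
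\[
 |\nabla\beta_j|\leq e^{-\eps u/2}|d\vp|.
\]
By Lemmas~\ref{lemma:energy} and~\ref{lemma:product}, $w_j\beta_j$ has a
residue. Moreover
\[
 \Bigl|\Log\vp-\sum_jw_j\beta_j\Bigr|\leq C(\eps u+1),
\]
with $C$ independent of $\eps$. Let $\eps\to0$ and use
Lemma~\ref{lemma:res}(b).
\end{proof}

Two maps with the same residue are close only in the flat metric of $T_oM$.
The next proposition shows that for solutions this implies closeness in $M$.

\begin{prop}\label{prop:unique}
If two solutions $\vp$ and $\vp'$ have the same residue, then
$f=\dist(\vp,\vp')$ is negligible. Hence $f\leq\max_{\D\Omega}f$.
\end{prop}

\begin{proof}
Write the residue as $Z\mu$ with $|Z|=1$, and let $u=A+G\mu$. By
Lemmas~\ref{lemma:res}(c) and~\ref{lemma:sub}, $\dist(\vp,o)$ and
$\dist(\vp',o)$ are at most $u$ when $A$ is large. Thus $f\in\cS$, and
$\Res f=a\mu$ with $0\leq a\leq2$. Both $\rho(\vp)$ and $\rho(\vp')$ have
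residue $\rho(Z)\mu$.

Suppose that $a\mu\neq0$. Choose a point $(a_0,H)\in\R\times\R^N$ with $a_0>0$
in the $\mu$-essential range of $(a,\rho(Z))$. For $\eps>0$, set
\[
 w=\Bigl(\eps u-|f-a_0u|-\sum_j|\rho_j(\vp)-H_ju|
 -\sum_j|\rho_j(\vp')-H_ju|\Bigr)_+ .
\]
Then $w\in\cD$, and Lemma~\ref{lemma:res}(c) gives
\begin{equation}\label{nonzero}
 \Res w=\Bigl(\eps-|a-a_0|-2\sum_j|\rho_j(Z)-H_j|\Bigr)_+\mu\neq0.
\end{equation}
Define a constant vector $s$ by $s_j=(H_j-2\eps)_+$, and let
\[
 F(t,x)=\dist\bigl(R(\vp(x),ts),R(\vp'(x),ts)\bigr),\qquad t\geq0.
\]
This is defined for $x$ near $\supp w$. It is the distance between two rays
from $o$, so it is convex in $t$ and vanishes at $t=0$. On $\supp w$ we have
\[
 \|\rho(\vp)-us\|\leq C\eps u,\qquad us_j\leq(\rho_j(\vp)-\eps u)_+,
\]
and likewise for $\vp'$, with $C$ depending only on $M$. The first inequality
gives $F(u(x),x)\geq(a_0-C'\eps)u(x)$. Fix $\eps$ with $C'\eps\leq a_0/2$, and
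take $A>2/a_0$. Then for $x\in\supp w$ there is a unique
$\tau(x)\in(0,u(x))$ with $F(\tau(x),x)=1$.

By convexity, $\D_tF\geq1/\tau$ at $t=\tau$. The implicit function theorem
shows that $\tau$ is smooth in a neighborhood of $\supp w$. By
Lemma~\ref{lemma:polar}(c),
\[
 |\nabla\tau|\leq u\,e^{-\eps u/2}\bigl(|d\vp|+|d\vp'|\bigr)
 \qquad\text{on }\supp w.
\]
Since $w\leq\eps u$ and $|\nabla w|\leq C(|d\vp|+|d\vp'|+|\nabla u|)$,
Lemma~\ref{lemma:energy} yields $|\nabla w|\,|\nabla\tau|\in L^1$ and
$w\nabla\tau\in L^2$. Hence Lemma~\ref{lemma:product} applies to
$\beta_L=(1-\tau/L)_+$. As $L\to\infty$, we have $\beta_L\to1$ boundedly at
every point of $\supp w$, and $|\nabla\beta_L|\leq|\nabla\tau|/L$.
Formula~\eqref{formula} therefore gives
\begin{equation}\label{limit}
 \Res(w\beta_L)\to\Res w\qquad\text{as distributions}.
\end{equation}

On the other hand, fix $L$. On $\supp w$, the vectors $Y=u^{-1}\Log\vp$ and
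$Y'=u^{-1}\Log\vp'$ lie in the compact set
$\{X:|\rho_j(X)-H_j|\leq\eps\text{ for all }j\}$. On this set the map
$X\mapsto\Exp(L\sum s_j\Theta_j(X))$ is uniformly continuous. Where
$w\beta_L\neq0$ we have $F(L,x)\geq1$, and hence $|Y-Y'|\geq c_L>0$. It follows
that
\[
 0\leq w\beta_L\leq\eps\,c_L^{-1}\,|\Log\vp-\Log\vp'|.
\]
The right side is negligible, so $\Res(w\beta_L)=0$. This
contradicts~\eqref{nonzero} and~\eqref{limit}. The last assertion follows from
Lemma~\ref{lemma:sub}.
\end{proof}

\begin{prop}\label{prop:exist}
Let $\vp_0$ be a map of subexponential energy which has a residue. Then for
every $\psi$ there is a solution $\vp$ with boundary values $\psi$ such that
$\dist(\vp,\vp_0)$ is negligible.
\end{prop}

\begin{proof}
Let $u=1+G\mu$ be such that $I_\eps=\int e^{-\eps u}|d\vp_0|^2$ is finite for
all $\eps>0$. By Lemma~\ref{lemma:res}(c), $\rho_j(\vp_0)$ has a residue
$\mu_j\geq0$. Put $h_j=G\mu_j$ and $h=\sum\|e_j\|h_j$. The constants $C$ below
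do not depend on $\eps$.

\emph{Step 1: a map of finite renormalized energy.} Fix $\eps>0$. Choose a
superharmonic function $b\geq\sum_j|\rho_j(\vp_0)-h_j|$ with
$(-\Delta b)(\Sigma)<\eps$, and set
\[
 s_j=(h_j-\eps u-b)_+,\qquad\vp_1=R(\vp_0,s).
\]
Each $s_j$ is subharmonic and locally bounded in $\Os$, and vanishes near
$\D\Omega$. Hence $s_j\in H^1(D_l)$ for every $l$. Also
\[
 s_j\leq(\rho_j(\vp_0)-\eps u)_+,\qquad 0\leq h_j-s_j\leq\eps u+b.
\]
The definition of $\vp_1$ uses $\Theta_j$ only on $\{\rho_j\geq\eps\}$, where
it is smooth. So $\vp_1$ is a bounded $H^1$ map on each $D_l$, and the chain
rule with Lemma~\ref{lemma:polar}(b), (c) gives
\begin{equation}\label{renormalized}
 |d\vp_1|^2\leq\|\nabla s\|^2+e^{-\eps u}|d\vp_0|^2\qquad\text{a.e.}
\end{equation}
Put $q=1+h-\sum\|e_j\|s_j\geq1$. Since
$\dist(\vp_0,\vp_1)=\|\rho(\vp_0)-s\|$, we have
\begin{equation}\label{small}
 [\dist(\vp_0,\vp_1)]+[q]\leq C\eps.
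\end{equation}

\emph{Step 2: an estimate for minimizers.} Let $\vp^l$ minimize the energy in
$D_l$ with the trace of $\vp_1$. Since $\dist(\vp_1,o)=\|s\|\leq h$, the
maximum principle gives
\begin{equation}\label{upper}
 \dist(\vp^l,o)\leq h.
\end{equation}
Let $f=\dist(\vp^l,\vp_1)$ and $\zeta=\frac12(f-q)_+\in H^1_0(D_l)$. Because
$q\geq1$, the quotient $\zeta/f$, taken to be zero where $f\leq q$, lies in
$H^1$. Apply Lemma~\ref{lemma:convex} to $\vp^l$ and $\vp_1$. By the
minimality of $\vp^l$ and~\eqref{renormalized},
\begin{equation}\label{above}
 E(\tilde\vp_1)\leq\int\|\nabla s\|^2+I_\eps
 -2\int\nabla\zeta\cdot\nabla(f-\zeta),
\end{equation}
where the integrals are over $D_l$.

For a lower bound, put $\phi_j=\langle e_j,\rho(\tilde\vp_1)-s\rangle$, using
the inner product of $\|\cdot\|$. Lemma~\ref{lemma:polar}(a), (b) gives
$|\phi_j|\leq\|e_j\|\zeta$. Testing the subharmonicity of $s_j$ with the
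non-negative function $\|e_j\|\zeta-\phi_j\in H^1_0(D_l)$, we get
\[
 \int\nabla s_j\cdot\nabla\phi_j\geq\|e_j\|\int\nabla s_j\cdot\nabla\zeta.
\]
Since $\rho$ is $1$-Lipschitz and $h$ is harmonic, it follows that
\begin{equation}\label{below}
\begin{split}
 E(\tilde\vp_1)\geq\int\|\nabla(\rho\circ\tilde\vp_1)\|^2
 &\geq\int\|\nabla s\|^2+2\sum_j\int\nabla s_j\cdot\nabla\phi_j\\
 &\geq\int\|\nabla s\|^2-2\int\nabla q\cdot\nabla\zeta.
\end{split}
\end{equation}
Now $f-q-\zeta=\zeta$ on $\{\zeta>0\}$. Thus \eqref{above} and~\eqref{below}
yield, with $\zeta_l=\zeta$,
\begin{equation}\label{key}
 \dist(\vp^l,\vp_1)\leq q+2\zeta_l,\qquad
 2\int|\nabla\zeta_l|^2\leq I_\eps.
\end{equation}

\emph{Step 3: passage to the limit.} Extend $\zeta_l$ by zero. Along a
subsequence, $\zeta_l$ converges a.e.\ to a function in $H^1_0(\Omega)$, which
is negligible. By~\eqref{upper} and (H3), we may assume that $\vp^l$ converges
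to a moderate solution $\vp_{(\eps)}$ equal to $o$ on $\D\Omega$.
From~\eqref{small} and~\eqref{key},
\[
 [\dist(\vp_{(\eps)},\vp_0)]\leq C\eps.
\]
By Lemma~\ref{lemma:sub},
$\dist(\vp_{(2^{-i})},\vp_{(2^{-i-1})})\leq G\nu_i$, where $\nu_i$ is carried
by $\Sigma$ and has mass at most $C2^{-i}$. Hence $\vp_{(2^{-i})}$ converges,
uniformly on compact subsets of $\overline\Omega\setminus\Sigma$, to a
solution $\vp_*$. Its distance from $\vp_*$ is at most
$\sum_{j\geq i}G\nu_j$. Consequently $[\dist(\vp_*,\vp_0)]=0$.

If we are working in $\cP\supset M$, then $\dist(\vp_*,M)$ is subharmonic,
negligible and zero on $\D\Omega$. So $\vp_*$ takes values in $M$.

Finally, $\dist(\vp_*,o)\leq G\nu$ for some $\nu$ on $\Sigma$, by
Lemma~\ref{lemma:sub}. Theorem~\ref{thm:sum}, applied to the single map
$\vp_*$, gives a solution with boundary values $\psi$ at bounded distance from
$\vp_*$.
\end{proof}

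Since $\Log$ is $1$-Lipschitz, this solution has the same residue as $\vp_0$.
The condition in Theorem~\ref{thm:main}(iii) is therefore sufficient. It is
necessary by Lemma~\ref{lemma:energy}, because a map with a residue is
moderate. This completes the proof of Theorem~\ref{thm:main}.

\section{The Case of a Smooth Singular Set}\label{smooth}

In this section we prove Theorem~\ref{thm:smooth} and Corollary~\ref{cor}. Let
$\omega_n$ be the volume of the unit ball in $\R^n$. For a measure $\nu$ on
$\Sigma$,
\[
 G\nu(x)=\frac1{n\omega_n}\int_0^1\nu(B_t(x))\,t^{1-n}\,dt+O(1).
\]
Comparing $\Sigma$ with its tangent planes gives the standard estimates
\begin{equation}\label{layer}
 G\sigma\geq c\,g(r)\ \text{ near }\Sigma,\qquad
 \frac{G\sigma(x)}{g(r(x))}\to1\ \text{ as }x\to y\in\Sigma\setminus\D\Sigma.
\end{equation}
For a compact set $K\subset\Sigma$, put $r_K=\dist(\cdot,K)$. Then for some
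$\lambda_0>0$,
\begin{equation}\label{layerK}
 G(\sigma|_K)\leq g(\lambda_0r_K)\qquad\text{near }K.
\end{equation}
Indeed, the integral starts at $t=r_K$, and
$\sigma(B_t(x))\leq\omega_{n-k}t^{n-k}(1+Ct)$. This gives the bound
$Cr_K^{2-k}$ if $k\geq3$. If $k=2$ it gives $g(r_K)+C$, since
$\omega_{n-2}/(n\omega_n)=1/(2\pi)$.

Non-tangential approach to $y$ means approach within a cone
$\Gamma_A(y)=\{x:|x-y|<A\,r(x)\}$, for any $A>1$. The following lemma holds
for every Hadamard manifold.

\begin{lemma}\label{lemma:cone}
Let $\vp$ be a solution with residue $Z\sigma$. Then for $\sigma$-a.e.\ $y$,
as $x\to y$ non-tangentially,
\[
 \Log\vp(x)/g(r(x))\to Z(y),\qquad|d\vp(x)|=O\bigl(g(r(x))/r(x)\bigr).
\]
\end{lemma}

\begin{proof}
Let $b$ be superharmonic and $\nu=-\Delta b$. For small $t_0$ and $t<t_0$, the
mean of $b$ over $B_t(y)$ is
\[
 \text{const}+\frac1{n\omega_n}\int_0^{t_0}\nu(B_\tau(y))\,\tau^{1-n}
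 \min\{1,(\tau/t)^n\}\,d\tau.
\]
Its ratio to $g(t)$ therefore has upper limit at most
$C\limsup_{\tau\to0}\nu(B_\tau(y))/\sigma(B_\tau(y))$ as $t\to0$.

Choose superharmonic functions $b_i\geq|\Log\vp-G(Z\sigma)|$ with
$(-\Delta b_i)(\Sigma)\leq2^{-i}$. By the differentiation theorem for Radon
measures, the derivative of $-\Delta b_i$ with respect to $\sigma$ exists
a.e.\ and has integral at most $2^{-i}$. So these derivatives tend to zero
a.e. Let $y\notin\D\Sigma$ be a point where they do, and a Lebesgue point of
$Z$. The function $F=\Log\vp-Z(y)G\sigma$ satisfies
\[
 |F|\leq b_i+G\bigl(|Z-Z(y)|\sigma\bigr)\qquad\text{for all }i.
\]
Hence the mean of $|F|$ over $B_t(y)$ is $o(g(t))$, and the means of $G\sigma$
and $\dist(\vp,o)$ are $O(g(t))$.

Let $x\in\Gamma_A(y)$ and $r=r(x)$, so that $B_r(x)\subset B_{(A+1)r}(y)$. By
subharmonicity, $G\sigma$ and $\dist(\vp,o)$ are $O(g(r))$ on $B_{r/2}(x)$. By
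(H3), $|d\vp|$ and $|\nabla F|$ are $O(g(r)/r)$ on $B_{r/4}(x)$. Since the
mean of $|F|$ over this ball is $o(g(r))$, we conclude that $F(x)=o(g(r))$.
Now use~\eqref{layer}.
\end{proof}

\begin{prop}\label{prop:necessary}
If $M$ is admissible and $\vp$ is a solution with residue $Z\sigma$, then
\eqref{track} holds, and \eqref{C} holds on compact sets of almost full
measure.
\end{prop}

\begin{proof}
As in Section~\ref{admissible}, we may use Lemma~\ref{lemma:polar}. Let
$y\notin\D\Sigma$ be as in Lemma~\ref{lemma:cone}, and let $\eps>0$. Put
$H=\rho(Z(y))$ and $s_j=(H_j-2\eps)_+$. Let $x\in\Gamma_A(y)$ be close to $y$,
and write $r=r(x)$. Join $x$ to a point on a normal line through $y$ by a path
of length $O(r)$ at constant distance from $\Sigma$, and continue along the
normal to $y$. The whole path lies in a fixed cone. At a point $x'$ of the
path with $r(x')=t\leq r$, Lemma~\ref{lemma:cone} gives
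\[
 g(r)s_j\leq\bigl(\rho_j(\vp(x'))-\eps g(t)\bigr)_+.
\]
By Lemma~\ref{lemma:polar}(c), the image of the path under
$x'\mapsto R(\vp(x'),g(r)s)$ has length at most
\[
 Cg(r)e^{-\eps g(r)/2}+C\int_0^rg(t)e^{-\eps g(t)/2}\,\frac{dt}t,
\]
which tends to zero with $r$. Its initial point is within $C\eps g(r)$ of
$\vp(x)$. Its limit point is $R(\Exp Z(y),g(r)s)$, which is within
$C\eps g(r)$ of $\Exp(g(r)Z(y))$. Since $\eps$ is arbitrary, \eqref{track}
follows.

By Egorov's theorem, \eqref{track} holds uniformly for $x\in\Gamma_3(y)$ and
$y\in K$, where $K\subset\Sigma\setminus\D\Sigma$ is a compact set of almost
full measure. For nearby points $y\neq y'$ of $K$, take $x$ on a normal line
through $y$ with $r(x)=|y-y'|$. Then $x\in\Gamma_3(y)\cap\Gamma_3(y')$, and
the triangle inequality gives~\eqref{C}.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $M$ is admissible and $Z\in L^1(\sigma;T_oM)$ satisfies \eqref{C} on
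compact sets of almost full measure, then for every $\psi$ there is a solution
with boundary values $\psi$ and residue $Z\sigma$.
\end{prop}

\begin{proof}
We first improve~\eqref{C}. Suppose that it holds on $K_0$. By the density
theorem and Egorov's theorem, there is a compact set
$K\subset K_0\setminus\D\Sigma$, of almost the same measure, such that
$\sigma(B_t(y)\setminus K_0)=o(t^{n-k})$ uniformly for $y\in K$. Every point
of $\Sigma$ within $2t$ of $K$ is then within $o(t)$ of $K_0$. Fix
$\lambda>0$. For small $t$, points $y,y'\in K$ with $|y-y'|\leq t$ can
therefore be joined by a chain in $K_0$ with at most $1+4/\lambda$ steps, each
of length at most $\lambda t$. Since the metrics $\delta_T$ are non-decreasing
in $T$, we obtain, for every $\lambda>0$,
\begin{equation}\label{Clambda}
 \lim_{t\to0}\ \sup\bigl\{\delta_{g(\lambda t)}(Z(y),Z(y')):\
 y,y'\in K,\ |y-y'|\leq t\bigr\}=0.
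\end{equation}
In particular, $Z$ is continuous on $K$.

Next we construct a map of subexponential energy with residue $Z\sigma|_K$.
Take a Whitney partition of unity $\{\chi_i\}$ on $\R^n\setminus K$, so that
$\sum|\nabla\chi_i|\leq C/r_K$, and points $y_i\in K$ with
$|x-y_i|\leq Cr_K(x)$ on $\supp\chi_i$. Put $v=G(\sigma|_K)$. Let $\vp_0(x)$
be the center of mass of the points $\Exp(v(x)Z(y_i))$ with weights
$\chi_i(x)$. In a Hadamard manifold, the center of mass is a $1$-Lipschitz
function of the probability measure for the $L^1$-Wasserstein
distance~\cite[Theorem~6.3]{sturm}. Hence $\vp_0$ is locally Lipschitz, and
\[
 |d\vp_0|\leq C\bigl(|\nabla v|+v/r_K\bigr)\leq C(1+G\sigma)/r.
\]
By~\eqref{layer}, $e^{-\eps G\sigma}|d\vp_0|^2\leq C_\eps\,r^{\eps'-2}$ for
some $\eps'>0$. This is integrable because $k\geq2$. So $\vp_0$ has
subexponential energy.

Let $\pi(x)$ be a point of $K$ nearest to $x$. By~\eqref{layerK}
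and~\eqref{Clambda}, as $x\to K$ all the points being averaged lie within
$o(v(x))$ of $\Exp(v(x)Z(\pi(x)))$. Hence so does $\vp_0(x)$. Thus, for every
$\eta>0$,
\[
 |\Log\vp_0-v\,Z\circ\pi|\leq\eta v+C_\eta.
\]
The uniform continuity of $Z$ on $K$ gives the same bound for
$|v\,Z\circ\pi-G(Z\sigma|_K)|$. Therefore $\vp_0$ has residue $Z\sigma|_K$.

Up to a null set, $\Sigma$ is a countable disjoint union of compact sets $K_i$
satisfying~\eqref{Clambda}. By Theorem~\ref{thm:main}, there are solutions
$\vp_i$ with boundary value $o$ and residues $Z\sigma|_{K_i}$. By
Lemmas~\ref{lemma:res}(c) and~\ref{lemma:sub},
$\dist(\vp_i,o)\leq G(|Z|\sigma|_{K_i})$. Theorem~\ref{thm:sum} and
Proposition~\ref{prop:sum} now give the required solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:smooth}.

\begin{proof}[Proof of Corollary~\ref{cor}]
For unit vectors $\xi,\xi'$, the distance $d$ between $\Exp T\xi$ and
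$\Exp T\xi'$ satisfies $2\sinh(d/2)=|\xi-\xi'|\sinh T$. Hence
$d=2(T+\log|\xi-\xi'|)_++O(1)$. So \eqref{C} holds on $K$ if and only if $a$
is continuous on $K$ and, uniformly,
\begin{equation}\label{hyperbolic}
 \Bigl(a(y)+\frac{\log|\xi(y)-\xi(y')|}{g(|y-y'|)}\Bigr)_+\to0.
\end{equation}
At a density point $y$ of $K$ with $d\xi(y)\neq0$, there are points $y'\to y$
in $K$ with $|\xi(y)-\xi(y')|\geq c|y-y'|$. Then \eqref{hyperbolic} forces
$a(y)\leq2\pi$ if $k=2$, and $a(y)\leq0$ if $k\geq3$. This proves necessity.

Conversely, by Lusin's theorem it suffices to consider sets on which $a$ is
continuous. If $\xi$ is locally constant, \eqref{hyperbolic} is trivial. If
$k=2$, it holds for $y$ in $\{a\leq2\pi\}$ because $\xi$ is Lipschitz. At
almost every point of $\{d\xi=0\}$, all the derivatives of $\xi$ vanish. At
such points $|\xi(y)-\xi(y')|\leq C_i|y-y'|^i$ for every $i$, which again
gives~\eqref{hyperbolic}.
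\end{proof}

\section{The Case of Curvature Tending to Zero}\label{example}

We show here that both criteria depend on the hypothesis on $M$. Let $M$ be
the plane with the metric $d\rho^2+(\rho+\rho^3)^2d\theta^2$ in polar
coordinates about $o$. This is a Hadamard surface, of curvature
$-6/(1+\rho^2)$. Let $\Sigma$ be a straight segment in $\Omega\subset\R^3$,
identified with $[0,1]$. Denote the binary digits of $y\in\Sigma$ by $b_j(y)$,
and put
\[
 \vartheta(y)=\sum_{l\geq1}l^{-1/2}\,4^{-l}\,b_{2^l}(y),\qquad
 Z=(\cos\vartheta,\sin\vartheta).
\]

\begin{prop}\label{prop:example}
The function $Z$ satisfies \eqref{C} on compact sets of almost full measure,
and $Z\sigma$ is the residue of a map of subexponential energy. However, no
solution has residue $Z\sigma$.
\end{prop}

\begin{proof}
Let $K$ be the set of $y$ with $\dist(y,2^{-j}\mathbb Z)\geq4^{-j}$ for all
$j\geq J$. Its measure tends to $1$ as $J\to\infty$. If $y,y'\in K$ first
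differ in the digit $j$, then a point of $2^{-j}\mathbb Z$ lies between them,
so $|y-y'|\geq4^{-\max(j,J)}$. As $|y-y'|\to0$ we therefore have $j\to\infty$,
$g(|y-y'|)\leq Cj$, and $|\vartheta(y)-\vartheta(y')|=o(j^{-2})$. Since
$\delta_t(Z(y),Z(y'))\leq(1+t^2)|\vartheta(y)-\vartheta(y')|$, \eqref{C}
holds.

The differential of $\Exp$ at $X$ has norm at most $1+|X|^2$.
Lemma~\ref{lemma:energy}, applied to the harmonic map $G(Z\sigma)$ into
$\R^2$, then shows that $\Exp G(Z\sigma)$ has subexponential energy.

Suppose that a solution $\vp$ has residue $Z\sigma$, and write
$\Log\vp=\rho\,\Theta$ with $|\Theta|=1$. Where $\rho>0$, the harmonic map
equation gives
\[
 \Delta\rho=(\rho+\rho^3)(1+3\rho^2)|\nabla\Theta|^2.
\]
By Lemma~\ref{lemma:sub}, $\rho^5|\nabla\Theta|^2$ is integrable. Define
\[
 W_j(y)=\{x:|x-y|<2^{3-j},\ r(x)>2^{-j}\},\qquad
 a_j(y)^2=2^j\int_{W_j(y)}|\nabla\Theta|^2.
\]
A given $x$ lies in $W_j(y)$ for at most three values of $j$, and for each of
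them the set of such $y$ has length at most $2^{4-j}$. By Fubini's theorem,
$\sum_j2^j\int_{W_j(y)}\rho^5|\nabla\Theta|^2$ is finite for a.e.\ $y$. By
Lemma~\ref{lemma:cone}, for a.e.\ $y$ we have $\rho\geq cj$ on $W_j(y)$ for
large $j$, and the mean of $\Theta$ over $W_j(y)$ tends to $Z(y)$. So there
are a compact set $P\subset(0,1)$ of positive measure, consisting of such
points, and constants $J,C$ with
\[
 \sum_{j\geq J}j^5a_j(y)^2\leq C,\qquad y\in P.
\]

Put $T_j=\sum_{i\geq j}a_i$. For large $j$ and $y\in P$, the sets $W_j(y)$ are
all similar to one connected Lipschitz domain. Each overlaps $W_{j+1}(y)$ in a
fixed fraction of its volume, and likewise $W_j(y')$ when $|y-y'|=2^{-j}$. The
Poincar\'e inequality therefore gives
\begin{equation}\label{poincare}
 |Z(y)-Z(y')|\leq C\bigl(T_j(y)+T_j(y')\bigr),\qquad
 y,y'\in P,\ |y-y'|=2^{-j}.
\end{equation}
By the Cauchy--Schwarz inequality, $T_j^2\leq Cj^{-1}\sum_{i\geq j}i^2a_i^2$.
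Hence, on $P$,
\begin{equation}\label{hardy}
 \sum_{2^l\geq J}16^l\,T_{2^l}^2\leq C\sum_{i\geq J}i^5a_i^2\leq C.
\end{equation}
Let $\iota_l$ change the digit $b_{2^l}$. It preserves measure and moves
points by $2^{-2^l}$, so $\sigma(P\cap\iota_lP)\to\sigma(P)$. Apply
\eqref{poincare} with $y'=\iota_ly$, square, and integrate over
$P\cap\iota_lP$. For all large $l$ we get
\[
 \frac1l\leq C\int_P16^l\,T_{2^l}^2\,d\sigma.
\]
Summing over $l$ contradicts~\eqref{hardy}.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lemma:polar}.

If $\kappa\leq-1$, take $N=1$, $\rho_1(X)=|X|$ and $\Theta_1(X)=X/|X|$. Then
(a) is clear, and (b) follows from the Gauss lemma. If $J$ is a normal Jacobi
field along a unit speed ray from $o$ with $J(0)=0$, then $|J(t)|/\sinh t$ is
non-decreasing, by Rauch comparison. For $0<s\leq\rho_1(p)-T$ this gives
\[
 |\D_pR(p,s)|\leq\frac{\sinh s}{\sinh\rho_1(p)}\leq e^{-T}.
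\]
For $s=0$ the derivative vanishes. This proves (c).

Now let $M=\cP$, realized as the positive definite symmetric matrices of size
$N+1$ and determinant $1$. The metric is $\operatorname{tr}(P^{-1}dP)^2$, the
base point is $o=I$, and $\Exp$ is the matrix exponential on trace-free
symmetric matrices. Let $\lambda_1\geq\dots\geq\lambda_{N+1}$ be the
eigenvalues of $X$. When $\lambda_j>\lambda_{j+1}$, let $\Pi_j$ be the
orthogonal projection onto the span of the first $j$ eigenvectors; it depends
smoothly on $X$. Set
\[
 \rho_j=\lambda_j-\lambda_{j+1},\qquad\Theta_j=\Pi_j-\frac j{N+1}\,I.
\]
Then $X=\sum\rho_j\Theta_j$. Let $\|s\|$ be the Hilbert--Schmidt norm of the
trace-free diagonal matrix whose consecutive entries differ by
$s_1,\dots,s_N$.

Near a matrix with distinct eigenvalues, write $P=Oe^\Lambda O^{T}$, with $O$
orthogonal and $\Lambda=\operatorname{diag}(\lambda_i)$, and put
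$\omega=O^TdO$. Then
$dP=O(e^\Lambda d\Lambda+\omega e^\Lambda-e^\Lambda\omega)O^T$, so the metric
is
\begin{equation}\label{metric}
 \sum_id\lambda_i^2+\sum_{i\neq l}4\sinh^2\Bigl(\frac{\lambda_i-\lambda_l}2\Bigr)\,
 \omega_{il}^2.
\end{equation}
The first sum is $\|d\rho\|^2$. Since $\rho$ is locally Lipschitz and
\eqref{metric} holds almost everywhere, $\rho$ is $1$-Lipschitz.

The function $L_j=\lambda_1+\dots+\lambda_j$ is non-negative and Lipschitz. It
is the supremum of $\log\langle(\wedge^jP)\eta,\eta\rangle$ over unit vectors
$\eta\in\wedge^j\R^{N+1}$. Along a geodesic $P=Ae^{tX}A^T$, each of these
functions is the logarithm of a sum of exponentials with non-negative
coefficients, and so is convex. Thus $L_j$ is convex. Since
$\rho_j=2L_j-(L_{j-1}+L_{j+1})$, with $L_0=L_{N+1}=0$, we obtain (a).

The map $R(\cdot,s)$ keeps $O$ and replaces $\Lambda$ by the diagonal matrix
with gaps $s$. For fixed $O$, the matrices $Oe^\Lambda O^T$ form a totally
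geodesic flat. Together with~\eqref{metric}, this gives (b). For $i<l$, the
difference $\lambda_i-\lambda_l$ is replaced by $s_i+\dots+s_{l-1}$. Under the
hypothesis of (c), this sum is either zero or at most
$\lambda_i-\lambda_l-T$. Each factor $\sinh((\lambda_i-\lambda_l)/2)$
in~\eqref{metric} is thus multiplied by at most $e^{-T/2}$, and the directions
$d\lambda_i$ are annihilated. This proves (c) where the eigenvalues are
distinct. At the remaining points, (b) and (c) follow by continuity, because
$R(\cdot,s)$ is smooth near $p$ and nearby points satisfy the hypothesis of
(c) with $T-o(1)$ in place of $T$. \qed

\end{document}
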